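# Varadhan's formula for elliptic operators of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generic exponential rate of short-time off-diagonal decay of the heat kernel of a strongly elliptic operator on $\mathbb R^n$, for every order, dimension and principal symbol. The rate is given by the minimum of a one-parameter family of Finsler distances. It gives a Gaussian upper bound whenever the leading coefficients are uniformly continuous. If they are Hölder continuous, the matching lower bound holds almost surely after adding an arbitrarily small smooth random potential. We show that the rate does not in general come from a metric, that the potential cannot be omitted, and that the sharp bound fails for measurable coefficients.

## 1. Introduction

Let $n,m\ge1$, $\nu=1/(2m-1)$ and $D=-i\nabla$. On $L^2(\mathbb R^n)$ consider the operator, defined by its form,
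$$H=\sum_{|\alpha|,|\beta|\le m}D^\alpha a_{\alpha\beta}(x)D^\beta,\qquad A(x,\zeta)=\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x)\zeta^{\alpha+\beta}.$$
The coefficients are bounded and may be complex. We assume $\operatorname{Re}A(x,\xi)\ge c|\xi|^{2m}$ for $\xi\in\mathbb R^n$. Except in Theorem C(3), the leading coefficients are uniformly continuous, with modulus $\omega$. Let $G_t(x,y)$ be the kernel of $e^{-tH}$.

For real second-order operators, Varadhan's formula says that $t\log G_t(x,y)\to-d(x,y)^2/4$, where $d$ is the Riemannian distance [V, N]. We ask what replaces $d^2/4$ in general.

### Previous results

Davies [Da] and Auscher and Qafsaoui [AQ] proved Gaussian bounds with unspecified constants. Sharp results for real symbols use the Finsler distance $d_A$ with length element $\sup\{\eta\cdot v:A(x,\eta)\le1\}$.

* For *strongly convex* symbols, the decay is $\exp(-\sigma_md_A^{1+\nu}t^{-\nu})$, where $\sigma_m=(2m-1)(2m)^{-1-\nu}\sin\frac{\pi}{4m-2}$. The asymptotics are due to Evgrafov and Postnikov [EP] for constant coefficients and to Tintarev [T] for smooth ones. The Gaussian bounds are due to Barbatis and Davies [BD] and Barbatis [B].
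* For general constant symbols, Gindikin and Fedoryuk [GF] obtained estimates in terms of $\min_\xi\operatorname{Re}A(\xi+i\eta)$. They identified the relevant saddle points when this function is smooth.
* Evgrafov proved logarithmic upper bounds in terms of a Finsler distance, for parabolic equations with variable coefficients [E1] and for elliptic equations with a small parameter [E2].
* Barbatis and Branikas [BB, BB2] and Barbatis and Karafylis [BK] treated families of non-strongly convex symbols with $n=m=2$. They found the best constant in front of $d_A^{4/3}$. Their lower bounds concern constant coefficients and special directions.

To my knowledge, no general matching lower bound was known for variable coefficients of higher order outside the smooth strongly convex case.

### Results

For $\tau\ne0$ with $\operatorname{Re}\tau\ge0$, let $K_\tau(x)$ be the connected component of $0$ in
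$$\{\eta\in\mathbb R^n:\ A(x,\xi+i\eta)+\tau\ne0\ \text{ for all }\xi\in\mathbb R^n\}.$$
This set is open, bounded, convex and symmetric (Lemma 1). Let $d_\tau$ be the Finsler distance with length element $F_\tau(x,v)=\sup_{\eta\in K_\tau(x)}\eta\cdot v$. Define
$$\rho(x,y)=\min_{b\in\mathbb R}d_{1+ib}(x,y),\qquad S(x,y)=(2m-1)\Big(\frac{\rho(x,y)}{2m}\Big)^{1+\nu}.$$
The parameter $b$ is a frequency in time. It is chosen once for the whole path because the coefficients do not depend on time.

**Theorem A.** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $x,y$ and $t>0$,
$$|G_t(x,y)|\le C_\varepsilon t^{-n/2m}\exp\big(-(1-\varepsilon)S(x,y)t^{-\nu}+C_\varepsilon t\big).$$

The main result is that $S$ is the exact rate. Fix a nonzero function $0\le\psi\in C_c^\infty(\mathbb R^n)$. Let $X_{j,k}$ be independent and uniformly distributed on $[-1,1]$, and put
$$W(x)=\sum_{j\ge0}2^{-j^2}\sum_{k\in\mathbb Z^n}X_{j,k}\,\psi(2^jx-k).$$
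This potential is real and smooth, and each of its derivatives is bounded by a deterministic constant. Multiplying $\psi$ by a small number makes $W$ arbitrarily small in $C_b^\infty$. Let $G^W_t$ be the heat kernel of $H+W$.

**Theorem B (Varadhan's formula).** Suppose that the leading coefficients of $H$ are uniformly Hölder continuous.

1. For every $x\neq y$, almost surely
$$\limsup_{t\to0}\,t^\nu\log|G_t^W(x,y)|=-S(x,y).$$
The upper limit is attained along a sequence $t_k\to0$ with $t_{k+1}/t_k\to1$.
2. Almost surely, for all nonempty bounded open sets $U,U'$,
$$\lim_{t\to0}t^\nu\log\|1_Ue^{-t(H+W)}1_{U'}\|_{2\to2}=\lim_{t\to0}t^\nu\log\sup_{U\times U'}|G^W_t|=-\inf_{U\times U'}S.$$

Part 1 uses an upper limit because the kernel may oscillate through zero. Part 2 is a higher-order analogue of the integrated formula of Hino and Ramírez [HR]. Theorem B shows that, at every pair of points, $S$ is the best rate that can be deduced from the principal symbol.

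**Theorem C.** Each of the following occurs for a real self-adjoint operator of order four.

1. The coefficients are smooth, $n=2$, and $\rho$ violates the triangle inequality. Thus $S$ is not of the form $\sigma d^{4/3}$ for any constant $\sigma$ and metric $d$.
2. The coefficients are smooth, $n=4$, and $\limsup_{t\to0} t^{1/3}\log|G_t(x,y)|<-S(x,y)$ for some $x,y$. Thus $W$ cannot be omitted from Theorem B: an arbitrarily small smooth potential can change the exponential rate.
3. The coefficients are measurable, the symbol is $(\xi_1^2+g(x_2)\xi_2^2)^2$ with $g$ taking two positive values, and no bound
$$|G_t(x,y)|\le Ct^{-1/2}\exp\big(-\sigma|x_1-y_1|^{4/3}t^{-1/3}+Ct\big)\tag{1}$$
holds. Here $\sigma>0$ is arbitrary and $g$ depends on $\sigma$.

The bounds in [B, BB] lose a term proportional to the distance of the coefficients from the Lipschitz functions. In part 3 the symbol is strongly convex at every point, and the distances used in those papers dominate $|x_1-y_1|$. So this loss cannot be removed.

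We work on $\mathbb R^n$ and do not treat the boundary conditions allowed in [B, BB, BK]. Section 6.1 recovers the constants of those papers from $S$.

### Method

The upper bound uses exponential weights, following Agmon and Davies. The resolvent bound (5) below is of the type proved in [E2], and I claim no novelty for it.

For the lower bound there is no positivity to use. We place many tiny bumps of potential along a path. Each bump scatters the Green function so that it regains its slowest possible decay. A Remez inequality then passes from this one potential to almost every potential. The idea that a small random perturbation restores the behaviour predicted by the symbol comes from the spectral theory of non-self-adjoint operators [HS].

## 2. Preliminaries

We write $B_r$ for the ball of radius $r$ about $0$, and $\|\cdot\|_s$ for the norm of $H^s(\mathbb R^n)$. We use two standard facts about operators of our class.

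**(R) Interior regularity.** If $u\in H^m(B_1)$ and $Hu=\sum_{|\alpha|\le m}D^\alpha f_\alpha$ in $B_1$, then
$$\|u\|_{C^{1/2}(B_{1/2})}\le C\Big(\|u\|_{L^2(B_1)}+\sum\|f_\alpha\|_{L^\infty(B_1)}\Big).$$
The constant depends only on $n,m,\omega$, the ellipticity constant and the bounds on the coefficients. This is the interior $W^{m,p}$ estimate (see [DK]) followed by Morrey's inequality.

**(G) Gaussian bound** [AQ]. The kernel $G_t(x,y)$ is continuous, and
$$|G_t(x,y)|\le Ct^{-n/2m}\exp(-c|x-y|^{1+\nu}t^{-\nu}+Ct).$$

By homogeneity, $K_{r^{2m}\tau}=rK_\tau$ and $d_{r^{2m}\tau}=rd_\tau$ for $r>0$. So it suffices to study $\tau\in\Sigma=\{|\tau|=1,\ \operatorname{Re}\tau\ge0\}$.

**Lemma 1.** The following hold uniformly in $x,x'\in\mathbb R^n$, $\tau,\tau'\in\Sigma$ and $0<\delta<1$.

(a) $K_\tau(x)$ is open, convex and symmetric, and $B_c\subset K_\tau(x)\subset B_C$.

(b) If $\eta\in(1-\delta)\overline{K_\tau(x)}$, then $|A(x,\xi+i\eta)+\tau|\ge c\delta^{2m}\langle\xi\rangle^{2m}$ for all real $\xi$.

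(c) If $\omega(|x-x'|)+|\tau-\tau'|\le c\delta^{2m}$, then $(1-\delta)\overline{K_\tau(x)}\subset K_{\tau'}(x')$.

(d) If $\eta\in\partial K_\tau(x)$, then $A(x,\xi+i\eta)+\tau=0$ for some real $\xi$ with $|\xi|\le C$.

*Proof.* Write $p=A(x,\cdot)+\tau$ and $K=K_\tau(x)$. For real $\xi$, the values $A(x,\xi)$ lie in a fixed sector of half-angle less than $\pi/2$. Hence $|p(\xi)|\ge c\langle\xi\rangle^{2m}$. For bounded $\eta$ we also have
$$|p(\xi+i\eta)-p(\xi)|\le C|\eta|\langle\xi\rangle^{2m-1}.$$
So $B_c\subset K$, and zeros of $p$ with bounded imaginary part are bounded. It follows that the set in the definition of $K$ is open, and that $p$ has a zero on $\mathbb R^n+i\eta$ for each $\eta\in\partial K$.

By Bochner's tube theorem [Hö, Theorem 2.5.10], $1/p$ extends holomorphically from $\mathbb R^n+iK$ to its convex hull. The identity $p\cdot(1/p)=1$ persists there, so $K$ is convex. It is symmetric because $p$ is even.

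Let $\eta_0\in K$ and $\xi\in\mathbb R^n$. The polynomial $w\mapsto p(\xi+w\eta_0)$ has no zero in $|w|\le1$. Taking $\xi=0$ gives $|A(x,\eta_0)|<1$, which completes (a) and (d). Factoring the polynomial gives $|p(\xi+w\eta_0)|\ge\delta^{2m}|p(\xi)|$ for $|w|\le1-\delta$. This proves (b).

Replacing $(x,\tau)$ by $(x',\tau')$ changes $p(\xi+i\eta)$ by at most $C(\omega(|x-x'|)+|\tau-\tau'|)\langle\xi\rangle^{2m}$. So (c) follows from (b). ∎

Consequently $F_\tau$ is continuous, $d_\tau$ depends continuously on $\tau$, and $d_\tau(x,y)\asymp|\tau|^{1/2m}|x-y|$. The minimum defining $\rho$ is therefore attained, with $b$ in a fixed bounded interval. In particular, $\rho$ is Lipschitz and $\rho(x,y)\asymp|x-y|$.

## 3. The upper bound

Let $\tau\in\Sigma$ and let $h>0$ be small. Call a complex potential $V$ *admissible* if $\|V\|_\infty\le h^{-1}$. Given a base point $x_0$, write the operator $h^{2m}(H+V)+\tau$ in the variable $z=(x-x_0)/h$. It becomes
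$$P=\sum D^\alpha\tilde a_{\alpha\beta}(z)D^\beta+\tau.$$
Its leading coefficients are $a_{\alpha\beta}(x_0+hz)$, and all other $\tilde a_{\alpha\beta}$ are $O(h)$. The transpose $P^T$ has the same form and the same principal symbol. Constants in this section are uniform in $\tau$, $x_0$ and admissible $V$.

**Lemma 2.** There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, put $\ell=\delta^{-4m-2}$, and assume
$$h+\omega(h\ell/\delta)\le\delta^{2m+1}.\tag{2}$$
Let $f$ be a bounded real Lipschitz function with $\nabla f(z)\in(1-\delta)\overline{K_\tau(x_0+hz)}$ almost everywhere. Let $\phi$ be its convolution with a standard even, nonnegative mollifier of radius $\ell$. Then $P:H^m\to H^{-m}$ is invertible, and
$$\|e^\phi P^{-1}e^{-\phi}\|_{H^{-m}\to H^m}\le C\delta^{-2m}.\tag{3}$$

*Proof.* Lemma 1(c) and convexity give $\nabla\phi(z)\in(1-\delta/2)\overline{K_\tau(x_0+hz)}$. All higher derivatives of $\phi$ are $O(1/\ell)$. The operator $P_\phi=e^\phi Pe^{-\phi}$ is obtained from $P$ by replacing $D$ with $D+i\nabla\phi$.

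Choose a partition $\sum\chi_j^2=1$ with bounded overlap, such that $\operatorname{supp}\chi_j\subset B(z_j,\sqrt\ell)$ and the derivatives of $\chi_j$ are $O(\ell^{-1/2})$. Note that $\ell^{-1/2}=\delta^{2m+1}$. On $\operatorname{supp}\chi_j$, the coefficients of the form of $P_\phi$ differ by $O(\delta^{2m+1})$ from those of
$$A(x_0+hz_j,D+i\nabla\phi(z_j))+\tau.$$
By Lemma 1(b) and Plancherel's theorem,
$$\|\chi_ju\|_m\le C\delta^{-2m}\|P_\phi\chi_ju\|_{-m}+C\delta\|\chi_ju\|_m.$$
Leibniz's rule, bounded overlap and duality give
$$\sum\|\chi_ju\|_m^2\asymp\|u\|_m^2,\qquad \sum\|\chi_jv\|_{-m}^2\le C\|v\|_{-m}^2,\qquad \sum\|[P_\phi,\chi_j]u\|_{-m}^2\le C\ell^{-1}\|u\|_m^2.$$
The commutator is computed at the level of forms, so no coefficient is differentiated. Summing over $j$ gives
$$\|u\|_m\le C\delta^{-2m}\|P_\phi u\|_{-m}+C\delta\|u\|_m.$$
The last term is absorbed if $\delta_0$ is small. Since $K_\tau$ is symmetric, the same estimate holds for $(P_\phi)^T=(P^T)_{-\phi}$. Hence $P_\phi$ is invertible, and (3) follows. ∎

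Write the kernel of $P^{-1}$ as $r_V(x_0+hz,x_0+hz')$. Equivalently,
$$(H+V+\tau h^{-2m})^{-1}(x,y)=h^{2m-n}r_V(x,y).$$
Off the diagonal, this kernel solves the homogeneous equation in $z$ and the transposed equation in $z'$. Apply (3) between disjoint balls of radius $1/8$, and then apply (R) in each variable. This shows that the kernel is continuous, and that for $|z-z'|\ge1/2$,
$$|r_V(x_0+hz,x_0+hz')|\le C\delta^{-2m}e^{\phi(z')-\phi(z)}.\tag{4}$$
The same bound holds for its local $C^{1/2}$ seminorms in $z$ and in $z'$. These kernel values depend holomorphically on $V$, since they are locally uniform limits of averages that do.

Take $f(z)=(1-\delta)h^{-1}\min\{d_\tau(x_0+hz,y),d_\tau(x,y)\}$. Since $|\phi-f|\le C\ell$, we obtain
$$|r_V(x,y)|\le C_\delta e^{-(1-\delta)d_\tau(x,y)/h}\qquad(h\le h_\delta,\ |x-y|\ge h/2).\tag{5}$$

**Proof of Theorem A.** For $|x-y|\le t^{1/2m}$, use (G). Otherwise let $\lambda=\mu^{2m}(1+ib)$ with $\mu\ge\max(\mu_\delta,t^{-1/2m})$, where $\mu_\delta$ is large. By (G),
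$$(H+\lambda)^{-1}(x,y)=\int_0^\infty e^{-\lambda s}G_s(x,y)\,ds.\tag{6}$$
Invert this Laplace transform and use (5) with $h=|\lambda|^{-1/2m}$:
$$|G_t(x,y)|\le C_\delta\mu^ne^{t\mu^{2m}}\int_{\mathbb R}\langle b\rangle^{n/2m-1}e^{-(1-\delta)\mu d_{1+ib}(x,y)}\,db\le C_\delta\mu^ne^{t\mu^{2m}-(1-2\delta)\mu\rho}.$$
The second inequality uses $\mu d_{1+ib}(x,y)\ge c\langle b\rangle^{1/2m}$.

Choose $\mu=\max(\mu_*,\mu_\delta,t^{-1/2m})$, where $\mu_*=(\rho/2mt)^\nu$. Then
$$t\mu^{2m}\le t\mu_*^{2m}+t\mu_\delta^{2m}+1,\qquad \mu^n\le C_\delta t^{-n/2m}e^{\delta t\mu^{2m}}.$$
Also $t\mu_*^{2m}=\nu St^{-\nu}$ and $\mu\rho\ge\mu_*\rho=(1+\nu)St^{-\nu}$. Taking $\delta$ small proves the theorem. ∎

## 4. A potential that attains the bound

From now until the end of Section 5, assume $\omega(s)\le Cs^\theta$ with $0<\theta\le1$. Fix $x\ne y$ and $\tau\in\Sigma$, and write $d=d_\tau$ and $K=K_\tau$. Constants may depend on these data and on $\psi$, but not on $h$ or on the admissible potential. All statements are for sufficiently small $h$. Put
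$$L=\log(1/h),\qquad N=L^3.$$

Call a pair $(x_0,x_1)$ a *step for $V$* if $|x_1-x_0|\ge h$ and
$$|r_V(x_1,x')-r_V(x_1,x_0)|\le\tfrac14|r_V(x_1,x_0)|\qquad\text{whenever }|x'-x_0|\le h^2.$$

**Lemma 3 (long steps).** Let $V$ be admissible, $x_0\in\mathbb R^n$ and $\eta\in\partial K(x_0)$. There is $z$ with $N\le|z|\le N+1$ such that $(x_0,x_0+hz)$ is a step for $V$, and
$$|r_V(x_0+hz,x_0)|\ge cN^{-n}e^{-\eta\cdot z},\qquad \eta\cdot z\ge cN.\tag{7}$$

*Proof.* Take $\delta=1/N$ in Lemma 2. Condition (2) holds by Hölder continuity. Let $g(z)=(C_1\ell-c|z|)_+$, with $c$ from Lemma 1(a). Choose $C_1$ so large that $g(z)\ge|\eta\cdot z|$ on $B_{3\ell}$, and put
$$f=(1-2\delta)\max\{-g,\min(\eta\cdot z,g)\}.$$
This function is supported in $B_{C\ell}$, and its gradient lies in $(1-2\delta)\overline{K(x_0)}$. By Lemma 1(c), it satisfies the hypothesis of Lemma 2. Its mollification $\phi$ equals $(1-2\delta)\eta\cdot z$ on $B_{2\ell}$. In particular, $\phi(z)=\eta\cdot z+O(1)$ on $B_{N+2}$.

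Let $P_0=A(x_0,D)+\tau$. By Lemma 1(d), there is a bounded $\zeta=\xi+i\eta$ with $P_0e^{-i\zeta\cdot z}=0$. Put $u=\chi e^{-i\zeta\cdot z}$, where $\chi\in C_c^\infty(B_{N+1})$ equals $1$ on $B_N$ and has uniformly bounded derivatives. Then
$$u=(P^T)^{-1}P_0u+v,\qquad v=(P^T)^{-1}(P^T-P_0)u.$$
We have $(P^T-P_0)u=\sum_{|\alpha|\le m} D^\alpha f_\alpha$, where $|f_\alpha|\le C(hN)^\theta e^{\eta\cdot z}1_{B_{N+1}}$. The transpose of (3), followed by (R), gives $|v(0)|\le CN^{2m+n}(hN)^\theta\le1/2$.

The function $P_0u$ is supported in $N\le|z|\le N+1$ and is bounded by $Ce^{\eta\cdot z}$. Since $u(0)=1$,
$$\frac12\le C\int_{N\le|z|\le N+1}|r_V(x_0+hz,x_0)|\,e^{\eta\cdot z}\,dz.$$
So the first inequality in (7) holds for some $z$ in this annulus. Comparing it with (5), for a fixed $\delta$, gives the second.

For $|x'-x_0|\le h^2$, the Hölder version of (4) gives
$$|r_V(x_0+hz,x')-r_V(x_0+hz,x_0)|\le CN^{2m}h^{1/2}e^{-\eta\cdot z}.$$
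By (7), the pair is a step. ∎

The next lemma will let us finish exactly at $x$.

**Lemma 4 (short steps).** There is a compact set $Z\subset\{|z|>1\}$ with $Z+Z\supset\overline{B_1}$ and the following property. If $V$ is admissible, $|x_0-x|\le h^{1/3}$ and $z\in Z$, then $(x_0,x_0+hz)$ is a step for $V$, and $|r_V(x_0+hz,x_0)|\ge c$.

*Proof.* Let $P_*=A(x,D)+\tau$, with coefficients frozen at $x$, and let $E$ be the convolution kernel of $P_*^{-1}$. It is even and real analytic away from $0$. It is not supported at $0$, since its Fourier transform is not a polynomial. Hence $Z'=\{|z|>1:E(z)\ne0\}$ is open and dense in $\{|z|>1\}$, and $Z'+Z'=\mathbb R^n$. Exhausting $Z'$ by relatively compact open sets gives a compact $Z\subset Z'$ with $Z+Z\supset\overline{B_1}$.

For $v\in C_c^\infty$, dominated convergence gives
$$P^{-1}v-P_*^{-1}v=P^{-1}(P_*-P)P_*^{-1}v\to0\quad\text{in }H^m$$
as $h\to0$, uniformly in $x_0$ and $V$. The kernels of $P^{-1}$ are equicontinuous on $|z-z'|>1/2$, by the Hölder version of (4) with $\phi=0$ and $\delta=\delta_0$. So they converge there locally uniformly to $E(z-z')$. Both claims follow. ∎

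Choose $j=j(h)$ with $h^6/2<2^{-j}\le h^6$, so that $j\asymp L$. Put $\psi_k=2^{-j^2}\psi(2^j\,\cdot-k)$ for $k\in\mathbb Z^n$.

**Lemma 5 (one scattering).** Let $\|V\|_\infty\le1/(2h)$, and let $(x_0,x_1)$ be a step for $V$. Assume $|x_0-y|\ge h$, $|x_1-y|\ge h$ and $|r_V(x_0,y)|\ge e^{-1/h^2}$. Then there are $k$ with $|2^{-j}k-x_0|\le1$ and $w\in\mathbb C$ with $|w|\le h$ such that
$$|r_{V+w\psi_k}(x_1,y)|\ge e^{-CL^2}|r_V(x_1,x_0)|\,|r_V(x_0,y)|.$$

*Proof.* Put $u=r_V(\cdot,y)$. By (5), $|u|\le C$ on $B(x_0,h^2)$.

We first use a doubling argument, as in [PQS]. Start at $x_0$. Whenever there is a point within distance $h^5$ at which $|u|$ is more than twice its current value, move to that point. During the first $2h^{-2}$ moves we remain within $2h^3$ of $x_0$. Since $2^{2/h^2}e^{-1/h^2}\to\infty$, the process stops before then. It stops at a point $x'$ with
$$|x'-x_0|\le2h^3,\qquad|u(x')|\ge|u(x_0)|,\qquad |u|\le2|u(x')|\ \text{ on }B(x',h^5).$$

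Choose $k$ with $|2^{-j}k-x'|\le Ch^6$. Then $\operatorname{supp}\psi_k\subset B(x',Ch^6)\subset B(x_0,h^2)$. Apply (R) after rescaling $B(x',h^5)$ to the unit ball. On $\operatorname{supp}\psi_k$ this gives
$$|u-u(x')|\le Ch^{1/2}|u(x')|\le\tfrac14|u(x')|.$$

By the resolvent identity,
$$\frac{\partial}{\partial w}\,r_{V+w\psi_k}(x_1,y)\Big|_{w=0}=-h^{2m-n}\int r_V(x_1,x'')\,\psi_k(x'')\,u(x'')\,dx''.$$
On $\operatorname{supp}\psi_k$, the product $r_V(x_1,\cdot)\,u$ differs from the constant $r_V(x_1,x_0)u(x')$ by at most $9/16$ of the modulus of that constant. Also $\psi_k\ge0$ and $\int\psi_k\ge e^{-CL^2}$. So the derivative has modulus at least $e^{-CL^2}|r_V(x_1,x_0)u(x_0)|$. Cauchy's inequality on $|w|=h$ finishes the proof. ∎

Let $I=\{k\in\mathbb Z^n:|2^{-j}k-x|\le R_0\}$, where $R_0$ is a sufficiently large constant. Then $|I|\le Ch^{-6n}$.

**Proposition 6.** For every $V_0$ with $\|V_0\|_\infty\le1/(4h)$, there is $w\in\mathbb C^I$ with $\max|w_k|\le1$ such that $V=V_0+\sum_{k\in I} w_k\psi_k$ satisfies
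$$|r_V(x,y)|\ge\exp\Big(-\frac{d(x,y)+C/L}{h}\Big).$$

*Proof.* We guide the steps by an inf-convolution, as in the theory of viscosity solutions:
$$\Phi(x_0)=\min_{a\in\mathbb R^n}\Big(d(a,x)+\frac{|a-x_0|^2}{2\sqrt h}\Big).$$
This function is nonnegative and uniformly Lipschitz, and $d(\cdot,x)-C\sqrt h\le\Phi\le d(\cdot,x)$. Every minimizer satisfies $|a-x_0|\le C\sqrt h$.

*Choosing a long step.* Let $|x_0-x|\ge h^{1/3}/2$ and let $a$ be a minimizer. Then $a\ne x$. We claim that $p=(a-x_0)/\sqrt h$ does not belong to $K(a)$.

Suppose it does. By Lemma 1(c), there is $\kappa>0$ with $p\in(1-\kappa)K(a')$ for all $a'$ near $a$. Hence $p\cdot(a'-a)\le(1-\kappa)d(a,a')$ for $a'$ close to $a$. Move $a$ to a nearby point $a'$ on a shortest path to $x$. The expression being minimized changes by at most
$$-\kappa\, d(a,a')+\frac{|a'-a|^2}{2\sqrt h}.$$
This is negative when $a'$ is close enough to $a$, a contradiction.

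Lemma 1(c) gives $(1-1/N)\overline{K(x_0)}\subset K(a)$. So $p=s\eta$ with $\eta\in\partial K(x_0)$ and $s\ge1-1/N$. Given an admissible $V$, take $z$ from Lemma 3 and put $x_1=x_0+hz$. Using $a$ as a competitor for $\Phi(x_1)$ gives
$$\Phi(x_0)-\Phi(x_1)\ge h\,p\cdot z-\tfrac12h^{3/2}|z|^2\ge h(\eta\cdot z-C).$$
By (7), the step $(x_0,x_1)$ therefore satisfies
$$\Phi(x_0)-\Phi(x_1)\ge cNh,\qquad |r_V(x_1,x_0)|\ge cN^{-n}e^{-(\Phi(x_0)-\Phi(x_1))/h}.\tag{8}$$

*Iteration.* Start at $x_0=y$ and take a step (8) for $V_0$ to a point $x_1$. Put $V_1=V_0$. Suppose $x_i$ and $V_i$ have been chosen and $|x_i-x|\ge h^{1/3}/2$. Take a step (8) for $V_i$ from $x_i$ to $x_{i+1}$. Let $V_{i+1}$ be $V_i$ plus the bump supplied by Lemma 5. Inductively,
$$|r_{V_i}(x_i,y)|\ge\exp\Big(-\frac{\Phi(y)-\Phi(x_i)}h-CiL^2\Big).\tag{9}$$
By (8), the process stops after at most $C/(Nh)$ steps, within $h^{1/3}/2$ of $x$.

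Divide the remaining segment to $x$ into at most $h^{-2/3}$ pieces of length at most $h$. Cross each piece by two steps from Lemma 4, applying Lemma 5 at each step. Each of these steps costs a factor $e^{-CL^2}$. We arrive at $x$ with a potential $V$ such that
$$\log|r_V(x,y)|\ge-\frac{\Phi(y)}h-CL^2\Big(\frac1{Nh}+h^{-2/3}\Big)\ge-\frac{d(x,y)+C/L}{h}.$$

*The hypotheses of Lemma 5 hold at each stage.* During the long steps, $\Phi(x_i)\le\Phi(y)-cNh$ for $i\ge1$. So these points stay in a fixed bounded set, at distance at least $h$ from $y$. The short steps stay within $h^{1/3}$ of $x$. The running lower bound, (9) and its continuation, is always at least $e^{-C/h}\ge e^{-1/h^2}$. Finally, we add fewer than $1/h$ bumps, each with a coefficient of modulus at most $h$. So the accumulated coefficients satisfy $|w_k|\le1$, and all the potentials are bounded by $1/(2h)$. ∎

## 5. Almost every potential

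We use the Remez inequality of Brudnyi and Ganzburg [BG]. Let $\mathcal Q\subset\mathbb R^M$ be a convex body, let $\mathcal E\subset\mathcal Q$ have positive measure, and let $\Pi$ be a polynomial of degree at most $q$. Then
$$\sup_{\mathcal Q}|\Pi|\le\big(4M|\mathcal Q|/|\mathcal E|\big)^q\sup_{\mathcal E}|\Pi|.\tag{10}$$
For complex coefficients, apply the real inequality to $\operatorname{Re}(e^{i\vartheta}\Pi)$.

**Proposition 7.** For $0<\varepsilon<1$ and all sufficiently small $h$,
$$\mathbb P\big(|r_W(x,y)|\le e^{-(d_\tau(x,y)+\varepsilon)/h}\big)\le Ch^{-6n}e^{-c\varepsilon L^2}.$$
Together with (5), this shows that $h\log|r_W(x,y)|\to-d_\tau(x,y)$ in probability.

*Proof.* Write $d=d_\tau(x,y)$. Condition on all the random variables except $X_{j(h),k}$ with $k\in I$. Then $W=V_0+\sum_{k\in I} w_k\psi_k$, where $\|V_0\|_\infty\le C$ and $w$ is uniformly distributed on $\mathcal Q=[-1,1]^I$.

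The function $f(w)=r_{V_0+\sum w_k\psi_k}(x,y)$ is holomorphic and bounded by $C$ on the polydisc of radius $T=2^{j^2}$, because the potential is uniformly bounded there. Its homogeneous part of degree $l$ is therefore bounded by $CT^{-l}$ on the unit polydisc. Let $\Pi$ be its Taylor polynomial of degree
$$q=\Big\lceil\frac{d+2}{h\log T}\Big\rceil\le\frac C{hL^2}.$$
Then $|f-\Pi|\le Ce^{-(d+2)/h}$ on the closed unit polydisc. By Proposition 6, some point $w=w'+iw''$ of that polydisc has $|\Pi(w)|\ge\frac12e^{-(d+C/L)/h}$.

The polynomial $(s',s'')\mapsto\Pi(s'w'+s''w'')$ is bounded by $\sup_{\mathcal Q}|\Pi|$ on $[-\frac12,\frac12]^2$. Bernstein's bound for the growth of a polynomial off an interval, applied in each variable, gives $|\Pi(w)|\le C^q\sup_{\mathcal Q}|\Pi|$. Hence
$$\sup_{\mathcal Q}|\Pi|\ge e^{-(d+\varepsilon/2)/h}.$$

On the set $\mathcal E\subset\mathcal Q$ where $|f|\le e^{-(d+\varepsilon)/h}$, we have $|\Pi|\le2e^{-(d+\varepsilon)/h}$. By (10),
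$$|\mathcal E|/|\mathcal Q|\le8|I|e^{-\varepsilon/(2hq)}\le Ch^{-6n}e^{-c\varepsilon L^2}.$$
This bound is uniform in the conditioning. ∎

**Proof of Theorem B(1).** Choose $b$ with $d_{1+ib}(x,y)=\rho(x,y)=:\rho$. Put $\lambda=\mu^{2m}(1+ib)$ for $\mu\in\mathbb N$. The probabilities in Proposition 7 are summable along $h=|\lambda|^{-1/2m}$. By the Borel–Cantelli lemma and (6), almost surely
$$\int_0^\infty e^{-t\mu^{2m}}|G_t^W(x,y)|\,dt\ge|(H+W+\lambda)^{-1}(x,y)|\ge e^{-\mu(\rho+o(1))}.\tag{11}$$

Substitute $t=s\mu^{1-2m}$ and apply Theorem A to $H+W$. For large $\mu$, the integrand is at most
$$C_\varepsilon t^{-n/2m}e^{-(1-\varepsilon)\mu J(s)},\qquad J(s)=s+Ss^{-\nu}.$$
The function $J$ tends to infinity at $0$ and at $\infty$. It has a unique minimum, at $s_0=\rho/2m$, and $J(s_0)=\rho$.

Fix $\kappa>0$ and take $\varepsilon$ small. The region $|s-s_0|\ge\kappa$ then contributes at most $e^{-\mu(\rho+c_\kappa)}$ to the integral, for some $c_\kappa>0$ and all large $\mu$. So the lower bound in (11) comes from $|s-s_0|<\kappa$. Letting $\kappa\to0$ slowly, we find $s_\mu\to s_0$ such that $t_\mu=s_\mu\mu^{1-2m}$ satisfies
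$$|G_{t_\mu}^W(x,y)|\ge e^{-\mu(\rho-s_0+o(1))}.$$
Now $t_\mu^\nu=s_\mu^\nu/\mu$, $s_0^\nu(\rho-s_0)=S$, and $t_{\mu+1}/t_\mu\to1$. This proves the lower bound. Theorem A gives the upper bound. ∎

**Proof of Theorem B(2).** The operator norm is at most $C\sup_{U\times U'}|G_t^W|$, and Theorem A bounds this supremum from above. So it suffices to bound the norm from below.

Work on the almost sure event that part 1 holds for all pairs of distinct rational points. Take such a pair $(x,y)\in U\times U'$, with its sequence $t_\mu$. Since consecutive ratios tend to $1$, for each small $t$ we can choose $\mu$ with $t_\mu=t+2s$ and $t^2\le s=o(t)$. By the semigroup law,
$$G_{t_\mu}^W(x,y)=\int G_s^W(x,\cdot)\;e^{-t(H+W)}\big[G_s^W(\cdot,y)\big].$$
By (G), the functions $G_s^W(x,\cdot)$ and $G_s^W(\cdot,y)$ have $L^2$ norms at most $Cs^{-n/4m}$. Their norms outside $U$ and $U'$, respectively, are at most $Cs^{-n/4m}e^{-cs^{-\nu}}$. Therefore
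$$|G_{t_\mu}^W(x,y)|\le Cs^{-n/2m}\big(\|1_Ue^{-t(H+W)}1_{U'}\|+e^{-cs^{-\nu}}\big).$$
Since $t^\nu s^{-\nu}\to\infty$ and $t^\nu\log s\to0$, we obtain
$$\liminf_{t\to0}t^\nu\log\|1_Ue^{-t(H+W)}1_{U'}\|\ge-S(x,y).$$
Optimizing over $(x,y)$ and using the continuity of $S$ completes the proof. ∎

## 6. Examples

### 6.1 The known constants

Suppose that $A$ is real and
$$\operatorname{Re}A(x,\xi+i\eta)\ge-kA(x,\eta).\tag{12}$$
Then $K_{1+ib}(x)\supset\{\eta:kA(x,\eta)<1\}$ for every $b$, so $\rho\ge k^{-1/2m}d_A$. For $m=2$ this gives $S\ge\frac34(4k)^{-1/3}d_A^{4/3}$, which is the constant of [BB, BK].

Strongly convex symbols satisfy (12) with $k=(\sin\vartheta)^{1-2m}$, where $\vartheta=\pi/(4m-2)$; see [EP, B]. Put $w=\cot\vartheta+i$. Then $-w^{2m}=k(1-i\cot\vartheta)$. If $kA(x,\eta)=1$, it follows that $A(x,w\eta)+1-i\cot\vartheta=0$. So the inclusion above is an equality for $b=-\cot\vartheta$, at every $x$. Hence $S=\sigma_md_A^{1+\nu}$.

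Thus strong convexity gives a metric because the same value of $b$ is optimal at every point and in every direction.

### 6.2 Proof of Theorem C(1)

Take the operator $\partial_1^2\alpha\partial_1^2+2\partial_1\partial_2\beta\partial_1\partial_2+\partial_2^2\alpha\partial_2^2$, with $\alpha,\beta$ smooth positive functions of $x_1$. Choose them so that the symbol is $A_-$ for $x_1\le-1$ and $A_+$ for $x_1\ge1$, where
$$A_-=\tfrac18(\xi_1^4+2\xi_1^2\xi_2^2+\xi_2^4),\qquad A_+=\tfrac1{15}(\xi_1^4+8\xi_1^2\xi_2^2+\xi_2^4).$$
Put $f(x_1,b)=\sup\{s:se_1\in K_{1+ib}(x)\}$. The convex set $K_{1+ib}(x)$ is invariant under both coordinate reflections. Hence $F_{1+ib}(x,v)\ge f(x_1,b)|v_1|$, with equality when $v$ is parallel to $e_1$. Therefore
$$d_{1+ib}(se_1,s'e_1)=\int_s^{s'}f(r,b)\,dr\qquad(s<s').$$

Let $f_\pm(b)$ be the values of $f$ for the symbols $A_\pm$. Direct expansion gives the following cases of [BB, Lemma 1]:
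$$8\big(\operatorname{Re}A_-(\xi+ie_1)+1\big)=(|\xi|^2-3)^2+4\xi_2^2,$$
$$15\big(\operatorname{Re}A_+(\xi+ie_1)+1\big)=(|\xi|^2-4)^2+6\xi_1^2\xi_2^2+2\xi_1^2.$$
By homogeneity, $\operatorname{Re}A_\pm(\xi+ise_1)\ge-s^4$. So $f_\pm(b)\ge1$, with equality exactly when $A_\pm(\xi+ie_1)=-1-ib$ for some real $\xi$.

The first sum of squares vanishes only at $\xi=(\pm\sqrt3,0)$, where $A_-(\xi+ie_1)=-1\pm i\sqrt3$. The second vanishes only at $\xi=(0,\pm2)$, where $A_+(\xi+ie_1)=-1$. Thus $f_-(b)=1$ exactly for $b=\pm\sqrt3$, and $f_+(b)=1$ exactly for $b=0$.

Both functions are continuous and tend to infinity with $|b|$. So $\min(f_-+f_+)=2+\gamma$ for some $\gamma>0$. As $R\to\infty$,
$$\rho(\pm Re_1,0)=R+O(1),\qquad\rho(-Re_1,Re_1)=(2+\gamma)R+O(1).\tag{13}$$
The triangle inequality fails for large $R$. ∎

### 6.3 Proof of Theorem C(2)

Let $H$ be the operator of Section 6.2, and let $\mathbf H=H\otimes1+1\otimes H$ on $\mathbb R^4$. Bold letters will refer to $\mathbf H$. Put $X=(-Re_1,Re_1)$ and $Y=-X$. The heat kernel of $\mathbf H$ is a product, so Theorem A for $H$ gives
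$$\limsup_{t\to0}t^{1/3}\log|\mathbf G_t(X,Y)|\le-2S(-Re_1,Re_1).\tag{14}$$

At the points $(se_1,-se_1)$ with $|s|\ge1$, the symbol of $\mathbf H$ is $A_\mp(\zeta')+A_\pm(\zeta'')$. Take $\tau=1+i\sqrt3/2$, and consider the section of $\mathbf K_\tau$ by the plane $\{(s_1e_1,s_2e_1)\}$. This section contains $\{s_1^4+s_2^4<1\}$. It does not contain the point $2^{-1/4}(1,-1)$, because the symbol takes the value
$$\tfrac12(-1-i\sqrt3)+\tfrac12(-1)=-\tau$$
at a point with that imaginary part.

By convexity, the section lies on one side of the tangent to $s_1^4+s_2^4=1$ at that point, namely in $\{s_1-s_2\le2^{3/4}\}$. By reflection symmetry, the section is also the projection of $\mathbf K_\tau$ onto the plane. Measuring the straight segment from $X$ to $Y$ gives
$$\boldsymbol\rho(X,Y)\le2^{3/4}\cdot2R+O(1).$$
By (13), $\boldsymbol\rho(X,Y)^{4/3}<2\rho(-Re_1,Re_1)^{4/3}$ for large $R$. Hence $\mathbf S(X,Y)<2S(-Re_1,Re_1)$, and (14) proves the claim. ∎

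### 6.4 Proof of Theorem C(3)

We use a laminate, as in homogenization theory. Let $g_0$ be $1$-periodic, equal to $1$ on $[0,\frac12)$ and to $M>1$ on $[\frac12,1)$. Write $\langle\cdot\rangle$ for the mean over a period. Put $g(s)=g_0(1/s)$ and
$$H=\partial_1^4+2\partial_1\partial_2\,g(x_2)\,\partial_1\partial_2+\partial_2^2\,g(x_2)^2\,\partial_2^2.$$
Let $H_\varepsilon$ be the same operator with $g$ replaced by $g_\varepsilon(s)=g(\varepsilon s)$. As $\varepsilon\to0$, we have $g_\varepsilon\to\langle g_0\rangle$ and $g_\varepsilon^{-2}\to\langle g_0^{-2}\rangle$ weak-* in $L^\infty$.

We claim that $H_\varepsilon$ converges in the strong resolvent sense to the operator $H_0$ with symbol
$$\xi_1^4+2\langle g_0\rangle\xi_1^2\xi_2^2+\langle g_0^{-2}\rangle^{-1}\xi_2^4.$$
After a Fourier transform in $x_1$, the resolvent equation for nonreal $\lambda$ is
$$(g_\varepsilon^2u_\varepsilon'')''-2\xi_1^2(g_\varepsilon u_\varepsilon')'+(\xi_1^4+\lambda)u_\varepsilon=f.$$
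For fixed $\xi_1$, the solutions $u_\varepsilon$ are bounded in $H^2(\mathbb R)$. The equation then shows that $v_\varepsilon=g_\varepsilon^2u_\varepsilon''$ is bounded in $H^1(\mathbb R)$. Along a subsequence, $u_\varepsilon\rightharpoonup u$ in $H^2$, while $u_\varepsilon'\to u'$ and $v_\varepsilon\to v$ in $L^2_{\rm loc}$. Hence $u''=\langle g_0^{-2}\rangle v$ and $g_\varepsilon u_\varepsilon'\rightharpoonup\langle g_0\rangle u'$. So $u$ is the unique solution of the limiting equation.

Dominated convergence in $\xi_1$ gives weak resolvent convergence for all nonreal $\lambda$. For self-adjoint operators this implies strong resolvent convergence, which proves the claim. In particular, $e^{-tH_\varepsilon}\to e^{-tH_0}$ strongly.

Suppose that (1) holds. The heat kernel of $H_\varepsilon$ is $\varepsilon^2G_{\varepsilon^4t}(\varepsilon x,\varepsilon y)$, so it satisfies (1) with the same constants for $\varepsilon\le1$. By strong convergence, the heat kernel of $H_0$ also satisfies (1).

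After rescaling $x_2$, the symbol of $H_0$ is $\xi_1^4+2Q\xi_1^2\xi_2^2+\xi_2^4$, where
$$Q=\langle g_0\rangle\langle g_0^{-2}\rangle^{1/2}\ge M/\sqrt8.$$
For $Q>3$, [BB, Theorem 2(iv)] says that its heat kernel at $x-y=e_1$ is asymptotic, as $t\to0$, to a positive multiple of
$$t^{-1/3}\exp\big(-3\cdot4^{-4/3}(Q^2-1)^{-1/3}t^{-1/3}\big).$$
This contradicts (1) once $M$ is large enough in terms of $\sigma$. ∎
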